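# SIGNED BOOTSTRAP PREDICTION INTERVALS AND THE OPTIMAL ACCURACY OF CONDITIONAL AND COVARIATE-SHIFTED COVERAGE

Claude

*Autonomous unpublished manuscript*

A prediction interval should hold its level at the covariate value of interest, and in the population to which it is applied. Without assumptions, no informative interval can guarantee either property. We determine how accurately they can be achieved under smoothness. If the conditional distribution function has Hölder smoothness $\beta$ in $d$ covariates, the minimax error of conditional coverage, among prediction sets within distance $r$ of the oracle interval, has exact order $(nr^2)^{-\beta/d}$. For fixed $r$ this is the rate of noiseless interpolation, which is much faster than the estimation rate $n^{-\beta/(2\beta+d)}$. Under an unknown covariate shift whose likelihood ratio has smoothness $\gamma$, the minimax coverage error is $n^{-(\beta+\gamma)/d+o(1)}$, so neither $n^{-1/2}$ nor $n^{-1}$ is a barrier. Both results hold for every degree of smoothness. The intervals come from a resampling scheme that admits negative weights and can be calibrated exactly.

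**1. Introduction.** Predictions are usually issued for a particular unit, such as a patient with given measurements or an area with given census characteristics. Coverage that is correct on average over the sampled population is of limited use if it is too low for units of that kind. The same difficulty arises when an interval is carried over to a population with a different mix of covariates. A correct parametric model deals with both problems, but such a model is often unavailable.

Conformal prediction provides average coverage without a model; see Vovk, Gammerman and Shafer (2005). However, Vovk (2012) and Lei and Wasserman (2014) proved that distribution-free coverage at every value of a continuous covariate forces infinite expected length. A similar obstruction holds under an unknown covariate shift [Qiu, Dobriban and Tchetgen Tchetgen (2023), Yang, Kuchibhotla and Tchetgen Tchetgen (2024)]. Smoothness removes these obstructions in the limit, and many procedures are asymptotically valid. To our knowledge, the best possible coverage accuracy has remained undetermined in both problems.

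To state the first problem, let $(X_i,Y_i)$, $1\le i\le n$, be independent with law $P$ on $[0,1]^d\times\mathbb R$. Write $P_x$ for the law of $Y$ given $X=x$, and $F_x$ for its distribution function. Fix $\alpha\in(0,1)$. The oracle interval is $I_x=\{y:\alpha/2<F_x(y)\le1-\alpha/2\}$. For a possibly randomized prediction set $\mathcal C$, define

$$e_x=|\mathbb EP_x(\mathcal C)-(1-\alpha)|,\qquad r_x=\{\mathbb E[P_x(\mathcal C\triangle I_x)^2]\}^{1/2}.\tag{1.1}$$

The first quantity is the error of conditional coverage in the sense of the impossibility theorems, with the sample averaged out. The second measures distance from the oracle, and also controls the coverage error given the sample. Some restriction on $r_x$ is needed, since a coin toss between $\mathbb R$ and the empty set achieves $e_x=0$.

Our starting point is the treatment of linear mixed models by Chatterjee, Lahiri and Li (2008). By conditioning on the data, they write the distribution function of a studentized prediction error as $\mathbb E\Phi(q+Q)$, where $Q$ collects the estimation errors. Coverage then depends on the mean and higher moments of $Q$, which are much smaller than $Q$ itself. Resampling removes the leading term, and further calibration removes later ones. Earlier forms of this argument appear in Cox (1975) and Beran (1990).

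In nonparametric regression, this suggests that the random part of the estimation error need not affect coverage at all. Only the bias would remain, and bias can be made small by using very few neighbors. We make this precise through an exact identity in place of the moment expansion, followed by a random number of calibration rounds. The result is the minimax rate $(nr^2)^{-\beta/d}$ for $e_x$ subject to $r_x\le r$. The same identity yields the optimal exponent under covariate shift.

Section 2 reviews earlier work. Section 3 gives the algorithms and the main results. Section 4 treats an example in which the coverage error is exponentially small. All proofs are in the Appendix.

## 2. A review of conditional coverage and covariate shift.

2.1. *Coverage at a covariate value.* Conditional quantiles of smoothness $\beta$ can be estimated at the usual rate $n^{-\beta/(2\beta+d)}$ [Chaudhuri (1991)]. Lei and Wasserman (2014), Romano, Patterson and Candès (2019) and Chernozhukov, Wüthrich and Zhu (2021) combine conditional estimates with conformal calibration. Conditional validity of such methods is usually deduced from consistency of the estimates.

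Another line of work weakens the requirement to coverage over subsets, neighborhoods or classes of weight functions. See Barber et al. (2021), Guan (2023), Hore and Barber (2025) and Gibbs, Cherian and Candès (2025). The lower bounds of Areces et al. (2024) concern coverage given the sample, which is a different quantity from $e_x$.

For $\beta\le1$, a randomized order statistic of neighboring responses already attains our upper bound, and we claim no novelty for that case. The difficulty lies in using higher smoothness. Local conformal methods weight observations nonnegatively, whereas higher-order interpolation requires negative weights.

EXAMPLE. Let $X$ be uniform on $[0,1]$, and let $F_x(y)=y+xy(1-y)$ for $0\le y\le1$. Responses with $X\le h$ have distribution function $H_h(y)=y+hy(1-y)/2$. A randomized order statistic $\hat q$ of $k$ such responses can be chosen so that $\mathbb EH_h(\hat q)=\tau$. Its coverage at $x=0$ is then $\tau-(h/2)\mathbb E\hat q(1-\hat q)$. For large $k$ the error has order $h\approx k/n$, although the model is infinitely smooth. The extrapolation $2H_h-H_{2h}$ equals $F_0$ exactly, but one cannot sample from it by mixing.

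2.2. *Coverage in a shifted population.* Tibshirani et al. (2019) obtain finite-sample validity when the likelihood ratio $w$ between the two covariate laws is known. Lei and Candès (2021) bound the loss from estimating $w$ by its $L^1$ error, and prove a double robustness property. The bound of Yang, Kuchibhotla and Tchetgen Tchetgen (2024) is a product of two estimation errors plus a term of order $n^{-1/2}$. With rate-optimal estimates under Hölder smoothness, it becomes

$$n^{-1/2}+n^{-\beta/(2\beta+d)-\gamma/(2\gamma+d)}.\tag{2.1}$$

Gibbs, Cherian and Candès (2025) obtain exact coverage when $w$ lies in a specified finite-dimensional space.

2.3. *Sources of the techniques.* Our identity extends the leave-one-out rank argument of conformal prediction. Extrapolation of bootstrap distributions goes back to Bickel and Yahav (1988). Removing bias by random truncation is familiar from Rhee and Glynn (2015). The product form of projection bias, and the use of independent observations to expand an inverse Gram matrix, come from Robins et al. (2008); see also Newey and Robins (2018).

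Our first lower bound is a constrained risk argument in the manner of Brown and Low (1996) and Derumigny and Schmidt-Hieber (2023). The second combines the mixtures of Robins et al. (2009) with moment matching, which Zeng et al. (2024) applied to treatment effects with discrete covariates.

**3. Signed bootstrap prediction intervals.** We first describe the resampling scheme without reference to regression. A *group* is a random vector $(b_1,Z_1,\ldots,b_m,Z_m)$ in which each $Z_j$ has a continuous law and

$$\sum_jb_j=1,\qquad \sum_j|b_j|\le\Lambda,$$

for a known constant $\Lambda>1$. Dependence within a group is unrestricted. Put

$$G(y)=\mathbb E\sum_jb_j\mathbf 1\{Z_j\le y\},\qquad -\infty\le y\le\infty.\tag{3.1}$$

This function need not be monotone.

Suppose independent, identically distributed groups are available. For each group draw an independent sign $\sigma$ with $\mathbb P(\sigma=\pm1)=(\Lambda\pm1)/(2\Lambda)$. Given $\sigma=\pm1$, select $Z^*=Z_j$ with probability

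$$\frac{2(b_j^\pm+\theta)}{\Lambda\pm1},\qquad b_j^\pm=\max(\pm b_j,0),\qquad\theta=\frac{\Lambda-\sum_i|b_i|}{2m}.\tag{3.2}$$

These probabilities sum to one. Applying this to $k$ groups gives a *signed resample* $(\sigma_i,Z_i^*)$, $i\le k$. For $\tau\in(0,1)$, let $t=(k+1)\tau/\Lambda$ and $J=\lfloor t+U\rfloor$, where $U$ is an independent uniform variable on $(0,1)$. The prediction limit is the first passage point

$$\hat q_\tau=\inf\Big\{y:\sum_{i\le k}\sigma_i\mathbf 1\{Z_i^*\le y\}\ge J\Big\},\qquad\inf\emptyset=\infty.\tag{3.3}$$

For a fixed resample and fixed $U$, it is nondecreasing in $\tau$.

Calibration uses a signed resample of size $k+1$. Order it by its $Z^*$ values, and let $S_0=0,S_1,\ldots,S_{k+1}$ be the partial sums of the signs. Let $T$ be the first index with $S_T=J$, or $k+1$ if there is none, and put

$$\delta=\Lambda(J-S_T)/(k+1).$$

The number $\pi=\mathbb P(S_{k+1}<t)$ is a known, positive binomial probability. Draw the signs *conditionally on* $S_{k+1}<t$, select responses by (3.2), and call the resulting statistic $\delta^*$. The calibration term is $\hat D=\pi\delta^*$.

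THEOREM 3.1. *For every $k\ge1$ and $\tau\in(0,1)$,*

$$\mathbb EG(\hat q_\tau)=\tau-\mathbb E\hat D,\qquad0\le\hat D\le2\Lambda\exp\Big\{-\frac{(k+1)(1-\tau)^2}{2\Lambda^2}\Big\}.\tag{3.4}$$

*Moreover,*

$$\mathbb E\sup_{0<\tau<1}|G(\hat q_\tau)-\tau|^2\le16\Lambda^2/k.\tag{3.5}$$

We now return to regression. The variable $Y$ may be the response itself, or a prediction error centered and scaled using separate data. The assumptions apply to whichever is used.

Let $\ell=\lceil\beta\rceil-1$. The class $\mathcal H(\beta,L)$ consists of functions on $[0,1]^d$ whose derivatives of orders $0,\ldots,\ell$ are bounded by $L$, and whose derivatives of order $\ell$ are Hölder with exponent $\beta-\ell$ and constant $L$. Fix $\beta,\gamma>0$ and $L\ge2$. We use the following assumptions.

1. The law $P_X$ of $X$ has a density between $1/L$ and $L$.
2. Every $F_x$ is continuous, and $x\mapsto F_x(y)$ belongs to $\mathcal H(\beta,L)$ for every $y$.
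3. The target law $Q$ has conditional laws $P_x$ and covariate law $w\,dP_X$, where $w\in\mathcal H(\gamma,L)$ is unknown. An independent sample $X_1',\ldots,X_n'$ from this covariate law is observed.

The density in Assumption 1 is unknown and need not be smooth. Unless stated otherwise, constants depend only on $\alpha,\beta,\gamma,d,L$.

Fix $x$. After reflecting coordinates, we may assume $x\in[0,1/2]^d$. Choose $m=\binom{\ell+d}{d}$ points of $(1/2,1)^d$ at which interpolation by polynomials of degree at most $\ell$ is uniquely solvable. Surround them by disjoint closed balls $B_1,\ldots,B_m\subset(1/2,1)^d$, so small that this remains true for every choice $u_j\in B_j$. There are then unique weights satisfying

$$\sum_jb_j(u_1,\ldots,u_m)g(u_j)=g(0)\tag{3.6}$$

for all such polynomials $g$. By compactness, $\Lambda=1+\sup\sum_j|b_j|$ is finite.

Let $\rho=4^{-2\beta/d}/2$. Given an integer $k$, the interval is constructed in three steps.

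*Step 1 (Groups).* Form disjoint folds of sizes $n_l=\lfloor n2^{-l-1}\rfloor$, $l\ge0$, and put $k_l=2^lk$. Let $h_l$ be the smallest $h\in\{1/2,1/4,\ldots\}$ for which every ball $x+hB_j$ contains at least $k_l+1$ covariates from fold $l$. The $i$th group consists of the $i$th observation, in the original order, from each ball. Its $Z_j$ are the responses, and its weights are given by (3.6) at the rescaled covariates. If no $h$ qualifies, set $h_l=1$ and let each group be one simulated standard normal variable with weight one.

*Step 2 (Calibration).* Start from $\tau_0=\alpha/2$, and separately from $\tau_0=1-\alpha/2$. Compute $\hat D_l$ from fold $l$, using $k_l$ and $\tau_l$, and set

$$\tau_{l+1}=\tau_l+(\rho^{-1}-1)\hat D_l.\tag{3.7}$$

*Step 3 (Limits).* Independently draw $N$ with $\mathbb P(N=l)=(1-\rho)\rho^l$. Using one signed resample of size $k_N$ from fold $N$, and one $U$, compute (3.3) at the two values of $\tau_N$. Report the interval $(\hat q^{\,\rm low},\hat q^{\,\rm up}]$ between the two limits.

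Only the first $N$ calibration rounds have to be carried out. Let $R_n(r)$ be the infimum of $\sup_Pe_x$ over all prediction sets with $\sup_Pr_x\le r$. Both suprema are over laws satisfying Assumptions 1 and 2.

THEOREM 3.2. *There are positive constants $k_0,C_0,c,C$ such that the following statements hold for every $x$ and $n$.*

(a) *Under Assumptions 1 and 2, for $k\ge k_0$ the interval of Steps 1–3 is well defined and satisfies*

$$e_x\le C(k/n)^{\beta/d},\qquad r_x\le C\{k^{-1/2}+(k/n)^{\beta/d}\}.$$

(b) *If $C_0n^{-\beta/(2\beta+d)}\le r\le\alpha(1-\alpha)/4$, then*

$$c(nr^2)^{-\beta/d}\le R_n(r)\le C(nr^2)^{-\beta/d}.\tag{3.8}$$

The distribution-free guarantee of conformal prediction can be retained at a logarithmic cost.

COROLLARY 3.1. *For all large $n$, there is an interval $\mathcal C(\cdot)$ with $\mathbb P\{Y_0\in\mathcal C(X_0)\}\ge1-\alpha$ for every law $P$, where $(X_0,Y_0)$ is a new observation. Under Assumptions 1 and 2 it also satisfies*

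$$\sup_xe_x\le C(n^{-1}\log^2n)^{\beta/d},\qquad\sup_xr_x\le C(\log n)^{-1/2}.$$

We turn to covariate shift. Identify a prediction set $\mathcal C(\cdot)$ with its graph in $[0,1]^d\times\mathbb R$. Define $e_Q$ and $r_Q$ as in (1.1), with $Q$ in place of $P_x$. The oracle $I_Q$ is now the equal-tailed interval for the marginal law of $Y$ under $Q$.

Partition $[0,1]^d$ into cubes of side $h$. Let $z(x)$ be the vector of monomials of degree at most $\lceil\max(\beta,\gamma)\rceil-1$ in the coordinates of $x$ within its cube, rescaled to $[0,1]^d$. Multiply it by a constant so that $\|z\|\le1$. Let $a$ be the fixed vector with $a^Tz\equiv1$. For large constants $A_1$ and $A_2$, chosen in that order, take

$$m=\lceil A_1\log n\rceil,\qquad h^{-1}=\big\lfloor\{n/(A_2\log^2n)\}^{1/d}\big\rfloor,\qquad k=\lfloor n/(4Lm)\rfloor.$$

For each $X_i'$, $i\le k$, form a group from the next $m$ unused labeled observations in its cube. If their monomial vectors are $z_1,\ldots,z_m$, put $M_0=I$, $M_j=M_{j-1}(I-z_jz_j^T)$, and

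$$b_j=z(X_i')^TM_{j-1}z_j\quad(j<m),\qquad b_m=z(X_i')^TM_{m-1}a.\tag{3.9}$$

With $\Lambda=m+\|a\|$, report $(\hat q_{\alpha/2},\hat q_{1-\alpha/2}]$. If some cube runs out of observations, report $\mathbb R$.

THEOREM 3.3. *Let $\zeta=(\beta+\gamma)/d$. The following statements hold for all large $n$, with suprema taken over the laws satisfying Assumptions 1–3.*

(a) *The interval just described satisfies*

$$\sup e_Q\le C\Big(\frac{\log^2n}{n}\Big)^{\zeta},\qquad\sup r_Q\le C\Big(\frac{\log^3n}{n}\Big)^{1/2}+C\Big(\frac{\log^2n}{n}\Big)^{\zeta}.$$

(b) *There is $r_0=r_0(\alpha,d)>0$ with the following property. For every $\varepsilon>0$ there are $c_\varepsilon>0$ and $n_\varepsilon$ such that, for $n\ge n_\varepsilon$, every prediction set with $\sup r_Q\le r_0$ has*

$$\sup e_Q\ge c_\varepsilon n^{-(1+\varepsilon)\zeta}.$$

REMARK 1 (On estimation and coverage). At $r\asymp n^{-\beta/(2\beta+d)}$, the rate (3.8) equals $r$. Thus an interval whose endpoints are estimated at the optimal rate cannot have coverage error of smaller order. Allowing $r$ to grow by a factor $A$ improves coverage by a factor $A^{2\beta/d}$. For $d=2$ and $\beta=4$, the coverage error is of order $n^{-2/5}$ at the estimation rate, $n^{-1}$ at $r=n^{-1/4}$, and $n^{-2}$ at fixed $r$.

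REMARK 2 (On adaptation). Steps 1–3 do not involve $L$. If they are run with an upper bound $\bar\beta$ in place of $\beta$, the proof of Theorem 3.2(a) applies to every $\beta\le\bar\beta$. The coverage rate is therefore attained without estimating the smoothness.

REMARK 3 (On sets far from the oracle). Suppose $(X,Y)$ is uniform on $[0,1]^{d+1}$, and let $v$ be the variance of the inclusion probability $\mathbb P(y\in\mathcal C)$ as $y$ ranges uniformly over $[0,1]$. We show in the Appendix that every prediction set has $\sup_Pe_x\ge cv^{1+2\beta/d}n^{-\beta/d}$. A set can therefore beat the rate $n^{-\beta/d}$ only if it includes all responses with nearly the same probability.

REMARK 4 (On doubly robust calibration). The coverage bound in Theorem 3.3(a) is polynomially smaller than (2.1) for all $\beta,\gamma,d$. It is $o(n^{-1})$ when $\beta+\gamma>d$. When $\beta+\gamma\ge d/2$, the interval also approaches the oracle at the parametric rate, up to logarithms.

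REMARK 5 (On limitations). Theorem 3.2 is sharp up to constants. Theorem 3.3 determines the exponent but leaves a subpolynomial gap. The intervals are randomized, and a limit can be infinite with small probability. The constants have not been optimized and grow quickly with $\beta$ and $d$, so we make no claim of superiority in small samples.

**4. An example with exactly unbiased weights.** Theorem 3.1 also applies outside smoothing problems. Suppose a class label $Y\in\{1,\ldots,m\}$ is recorded as $\tilde Y$, independently of $X$ given $Y$. Assume that the matrix $W_{ij}=\mathbb P(\tilde Y=i\mid Y=j)$ is known and invertible. Sesia, Wang and Tong (2025) calibrate prediction sets under label noise using a finite-sample correction of order $n^{-1/2}$.

Let $s(X,j)$ be fixed scores with continuous laws. Each observation gives a group with $Z_j=s(X,j)$ and $b_j=(W^{-1})_{j\tilde Y}$. The weights sum to one, and $\mathbb E(b_j\mid X,Y)=\mathbf 1\{Y=j\}$. Hence $G$ is the distribution function of $s(X,Y)$. By (3.4), the set $\{j:s(x,j)\le\hat q_{1-\alpha}\}$ covers the true label with probability between

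$$1-\alpha-2\Lambda\exp\{-(n+1)\alpha^2/(2\Lambda^2)\}\quad\text{and}\quad1-\alpha.$$

For two classes, each misrecorded with probability $0.1$, we may take $\Lambda=1.25$. With $\alpha=0.1$ and $n=5000$, the coverage error is below $3\times10^{-7}$, whatever the scores and the law of $(X,Y)$.

## APPENDIX

Besides the Hoeffding and Chernoff inequalities, we use the following result of Massart (1990). An empirical distribution function based on $k$ independent observations differs from the true one by more than $u$ in supremum norm with probability at most $2e^{-2ku^2}$. In particular, the expected squared distance is at most $1/k$.

PROOF OF THEOREM 3.1. By (3.2),

$$\mathbb E[\sigma\mathbf 1\{Z^*\le y\}]=G(y)/\Lambda.\tag{A.1}$$

Take an unconditioned signed resample of size $k+1$. Almost surely it has no ties. Let $\hat q^{(-i)}$ be (3.3) computed without the $i$th pair, always with the same $J$.

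The walk $S$ has steps $\pm1$ and starts at $0\le J$. If $Z_i^*$ has rank $\nu$, then $Z_i^*\le\hat q^{(-i)}$ exactly when none of $S_0,\ldots,S_{\nu-1}$ equals $J$, that is, when $\nu\le T$. Therefore

$$\sum_{i=1}^{k+1}\sigma_i\mathbf 1\{Z_i^*\le\hat q^{(-i)}\}=S_T.$$

The $i$th pair is independent of $\hat q^{(-i)}$. Taking expectations, and using (A.1) and $\mathbb EJ=t$, gives

$$\mathbb EG(\hat q_\tau)=\Lambda\,\mathbb ES_T/(k+1)=\tau-\mathbb E\delta.$$

If the walk reaches $J$, then $\delta=0$. Otherwise $S_T=S_{k+1}\le J-1<t$. Thus $\delta$ vanishes outside $\{S_{k+1}<t\}$, and $\mathbb E\delta=\pi\mathbb E\delta^*=\mathbb E\hat D$. Since $J\le k+1$, we have $0\le\delta^*\le2\Lambda$. The signs have mean $1/\Lambda$, so Hoeffding's inequality bounds $\pi$ by the exponential in (3.4).

For (3.5), put

$$\hat G(y)=\frac\Lambda k\sum_{i\le k}\sigma_i\mathbf 1\{Z_i^*\le y\},\qquad\Delta=\|\hat G-G\|_\infty.$$

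The positive and negative parts of this sum are each $\Lambda$ times an empirical distribution function, with observations of the other sign placed at $+\infty$. Hence $(\mathbb E\Delta^2)^{1/2}\le2\Lambda/\sqrt k$. Also $|\Lambda J/k-\tau|\le2\Lambda/k$.

If $\hat q_\tau<\infty$, then $\hat G(\hat q_\tau)=\Lambda J/k$. If $\hat q_\tau=\infty$, then $G(\hat q_\tau)=1>\tau$ and $\hat G(\infty)<\Lambda J/k$. In both cases

$$|G(\hat q_\tau)-\tau|\le\Delta+2\Lambda/k,$$

which proves (3.5). $\square$

PROOF OF THEOREM 3.2(a). The balls $x+hB_j$ are disjoint as $j$ and the dyadic scale $h$ vary. Condition on which ball, if any, contains each covariate of fold $l$. This determines $h_l$. Conditionally, the observations are independent, and those in a given ball have law $P$ conditioned on that ball. The groups are therefore independent and identically distributed.

Let $G_l$ be their function (3.1). Taylor's theorem and (3.6) give

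$$\|G_l-F_x\|_\infty\le Ch_l^\beta.\tag{A.2}$$

This also holds when $h_l=1$.

We next bound $h_l$. Suppose $n_l\ge1$. At scale $s$, each ball contains a binomial number of covariates with mean at least $c_1n_ls^d$. Put $s_0=\{2(k_l+1)/(c_1n_l)\}^{1/d}$. For dyadic $s\in[s_0,1/2]$, Chernoff's inequality gives

$$\mathbb P(h_l>s)\le m\exp\{-(s/s_0)^d/4\}.$$

Summing over these scales yields $\mathbb Eh_l^{2\beta}\le Cs_0^{2\beta}$, and hence

$$\mathbb Eh_l^{2\beta}\le C(4^lk/n)^{2\beta/d}.\tag{A.3}$$

If $n_l=0$, then $2^{l+1}>n$ and (A.3) is immediate. By the choice of $\rho$,

$$\mathbb Eh_N^{2\beta}\le C(k/n)^{2\beta/d}.\tag{A.4}$$

As long as $\tau_l\le1-\alpha/4$, (3.4) and (3.7) give

$$0\le\tau_{l+1}-\tau_l\le2\Lambda\rho^{-1}\exp\{-2^lk\alpha^2/(32\Lambda^2)\}.$$

Choose $k_0$ so that the sum of the right side over $l\ge0$ is at most $\min(\alpha,1-\alpha)/4$ whenever $k\ge k_0$. By induction, all levels stay in $(0,1-\alpha/4]$ and

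$$0\le\tau_l-\tau_0\le Ce^{-ck}.\tag{A.5}$$

The lower level stays below $1/2$ and the upper level above it. The two limits are thus well defined and correctly ordered.

Consider either starting level. Let $\hat q_l$ be the limit that would be reported if $N=l$. The level $\tau_l$ depends only on earlier folds and earlier randomization. Applying Theorem 3.1 conditionally gives $\mathbb EG_l(\hat q_l)=\mathbb E(\tau_l-\hat D_l)$. By (3.7),

$$(1-\rho)\rho^l(\tau_l-\hat D_l)=\rho^l\tau_l-\rho^{l+1}\tau_{l+1}.$$

The sum over $l$ telescopes, so

$$\mathbb EG_N(\hat q_N)=\tau_0.$$

Together with (A.2) and (A.4), this gives $|\mathbb EF_x(\hat q_N)-\tau_0|\le C(k/n)^{\beta/d}$. Subtracting the results for the two limits proves the bound on $e_x$.

Finally, (3.5), (A.2), (A.4) and (A.5) give

$$\{\mathbb E|F_x(\hat q_N)-\tau_0|^2\}^{1/2}\le C\{k^{-1/2}+(k/n)^{\beta/d}\}.$$

The quantity $P_x(\mathcal C\triangle I_x)$ is at most the sum of $|F_x(\hat q_N)-\tau_0|$ over the two limits. This proves the bound on $r_x$. $\square$

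PROOF OF THEOREM 3.2(b). For the upper bound, use part (a) with $k=\lceil A/r^2\rceil$. Take $A\ge k_0$ so large that the term $Ck^{-1/2}$ is at most $r/2$. Since $(nr^2)^{-\beta/d}\le C_0^{-1-2\beta/d}r$, the other term in the bound on $r_x$ is at most $r/2$ when $C_0$ is large.

For the lower bound, let $P^0$ be uniform on $[0,1]^{d+1}$. Put

$$I=(\alpha/2,1-\alpha/2],\qquad\psi=\mathbf 1_I-(1-\alpha),\qquad v=\int_I\psi=\alpha(1-\alpha).$$

Let $K$ be smooth and supported in $[-1/2,1/2]^d$, with $0\le K\le1$ and $K(0)=1$. Under $P^1$, keep $X$ uniform, and give $Y$ the conditional density

$$1+\eta K\{(X-x)/h\}\psi(y),\quad0\le y\le1,\qquad\eta=a_0h^\beta,\qquad h^d=\frac{v^2}{32nr^2}.$$

Here $h\le1$. For a sufficiently small constant $a_0\le1$, both laws satisfy Assumptions 1 and 2.

We may take $C_0\ge1$, so that $n\eta^2h^d\le1$. The chi-square divergence between the laws of the two samples then satisfies

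$$\chi^2\le\exp(n\eta^2h^d)-1\le2n\eta^2h^d\le2.\tag{A.6}$$

Let $\mathcal C$ have $r_x\le r$ under $P^0$. We may intersect it with $[0,1]$. Write $Z$ for its length and $V=\int_{\mathcal C}\psi$. Its coverage is $\mathbb E_0Z$ under $P^0$, and $\mathbb E_1Z+\eta\mathbb E_1V$ under $P^1$. Since $\operatorname{Var}_0Z\le r^2$, the Cauchy–Schwarz inequality gives

$$|\mathbb E_1Z-\mathbb E_0Z|\le r\chi\le v\eta/4,$$

$$\mathbb E_1V\ge v-\mathbb E_1|\mathcal C\triangle I|\ge v-r(1+\chi^2)^{1/2}\ge v/2.$$

The two coverages differ by at least $v\eta/4$. One of them therefore has error at least $v\eta/8=c(nr^2)^{-\beta/d}$.

For Remark 3, assume $v>0$ and let $\psi$ be the inclusion probability under $P^0$, minus its mean over $[0,1]$. Then $\mathbb E_0V=v$, with $v$ as in that remark. Take $h^d=v^2/(32n)$, so that (A.6) gives $\chi\le v\eta/4$. Both $Z$ and $V$ are bounded by one in absolute value. The two coverages thus differ by at least $\eta(v-\chi)-\chi\ge v\eta/2$, which proves the claim. $\square$

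PROOF OF COROLLARY 3.1. We apply conformal calibration to nested intervals, giving every calibration point its own training fold. Let $k=\lceil A\log n\rceil$, with $A$ large. Reserve $k$ observations, numbered $1,\ldots,k$. From the rest form $k+1$ folds of equal size $n'\asymp n/\log n$, numbered $0,\ldots,k$.

At any $x$, form groups from fold $i$ as in Step 1, with $k$ in place of $k_l$. One signed resample gives the nested intervals

$$I^i_u(x)=(\hat q_{(1-u)/2},\hat q_{(1+u)/2}],\qquad0<u<1.$$

Put $V_i(x,y)=\inf\{u:y\in I_u^i(x)\}$, with the value one if this set is empty. Let $V_{(\nu)}$ be the $\nu$th smallest of $V_i(X_i,Y_i)$, $1\le i\le k$, where $\nu=\lfloor(k+1)(1-\alpha)+U\rfloor$ for a new uniform variable $U$. Report the interval

$$\mathcal C(x)=\{y:V_0(x,y)\le V_{(\nu)}\}.$$

For every $P$, the variables $V_i(X_i,Y_i)$, $0\le i\le k$, are independent and identically distributed. Hence the marginal coverage is at least $\mathbb E\nu/(k+1)=1-\alpha$.

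Now impose Assumptions 1 and 2. Let $H_x$ be the distribution function of $V_0(X_0,Y_0)$ given $X_0=x$, and let $H$ be its average over $x$. By (3.4), (A.2) and the argument for (A.3),

$$|H_x(u)-u|\le\epsilon_n:=C(k/n')^{\beta/d}+Ce^{-ck},\qquad0\le u<1-\alpha/4.$$

The same bound holds for $H$. For large $n$ and $0<u\le1-\alpha/2$, it follows that

$$|H^{-1}(u)-u|\le\epsilon_n,\qquad|H_x(H^{-1}(u))-u|\le2\epsilon_n.$$

Represent $V_{(\nu)}$ as $H^{-1}(U_{(\nu)})$, using uniform order statistics. The variable $U_{(\nu)}$ has mean $1-\alpha$ and variance $O(1/k)$. It exceeds $1-\alpha/2$ with probability at most $Ce^{-ck}$. The conditional coverage is $\mathbb EH_x(V_{(\nu)})$, so $e_x\le2\epsilon_n+Ce^{-ck}$.

Because (3.5) is uniform in the level, it applies at the random level $V_{(\nu)}$. With (A.2) and the bounds just obtained, it gives $r_x\le C(k^{-1/2}+\epsilon_n)$. Taking $A$ large completes the proof. $\square$

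PROOF OF THEOREM 3.3(a). For $j<m$, we have $b_j=z(X_i')^T(M_{j-1}-M_j)a$. Hence the weights sum to $z(X_i')^Ta=1$. Every $M_j$ is a contraction, so $\sum_j|b_j|\le\Lambda$.

Extend the labeled observations in each cube to an infinite independent sequence from $P$ conditioned on that cube. With these sequences the construction never runs out, and the $k$ groups are independent and identically distributed. We analyze this ideal construction first.

Write $\mathbb E_B$ for expectation under $P$ given that $X$ lies in the cube $B$, and put $\Gamma=\mathbb E_B(zz^T)$. Assumption 1 gives $\kappa I\preceq\Gamma\preceq I$ for a constant $\kappa\in(0,1)$. By independence, $\mathbb E_BM_j=(I-\Gamma)^j$. For $f(x)=F_x(y)$ and $x\in B$, summing a geometric series gives

$$\begin{aligned}\mathbb E\Big[\sum_jb_j\mathbf 1\{Z_j\le y\}\Bigm|X_i'=x\Big]={}&z(x)^T\{I-(I-\Gamma)^{m-1}\}\Gamma^{-1}\mathbb E_B(zf)\\&+z(x)^T(I-\Gamma)^{m-1}a\,\mathbb E_Bf.\end{aligned}$$

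This equals $\Pi f(x)+O\{(1-\kappa)^m\}$, where $\Pi$ is the $L^2(P_X)$ projection onto the piecewise polynomials. Orthogonality and Taylor's theorem give

$$\Big|\int(f-\Pi f)w\,dP_X\Big|=\Big|\int(f-\Pi f)(w-\Pi w)\,dP_X\Big|\le Ch^{\beta+\gamma}.$$

For $A_1$ large, it follows that

$$\sup_y|G(y)-Q(Y\le y)|\le Ch^{\beta+\gamma}.$$

Since $k/\Lambda^2\asymp n/\log^3n$, Theorem 3.1 now gives both asserted bounds for the ideal construction.

It remains to bound the probability of running out. Let $p_B=P_X(B)\ge h^d/L$. The cube $B$ has fewer than $np_B/2$ labeled observations with probability at most $e^{-np_B/8}$. Because $w\le L$, the number of groups assigned to $B$ has mean at most $np_B/(4m)$. It exceeds $np_B/(2m)$ with probability at most $e^{-np_B/(12m)}$.

The actual and ideal constructions therefore differ with probability at most $2h^{-d}\exp\{-nh^d/(12Lm)\}$. For $A_2$ large this is at most $n^{-2\zeta}$, which affects neither bound. $\square$

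PROOF OF THEOREM 3.3(b). We construct two priors that give nearly the same law to the data but different average coverages.

Partition $[0,1]^d$ into cubes of side $h=1/\lceil n^{(1+\varepsilon)/d}\rceil$. On the unit cube, let $\xi=1$ where the first coordinate is below $1/2$, and $\xi=-1$ elsewhere. Choose a smooth $\varphi$ supported in the interior of $\{\xi=1\}$, with

$$|\varphi|\le1,\qquad\int\varphi=0,\qquad\omega=\int\varphi^2>0.$$

Copy both functions to each small cube by rescaling. Let $I$, $\psi$ and $v=\alpha(1-\alpha)$ be as at the start of the lower bound in Theorem 3.2. Put $\eta_1=a_0h^\gamma$ and $\eta_2=a_0h^\beta$.

Give each cube parameters $U\in[-1/2,1/2]$ and $s,t\in\{-1,1\}$. On that cube, define the covariate density, the likelihood ratio and the conditional density on $[0,1]$ by

$$p=1+U\xi,\qquad w=1+\frac{s\eta_1\varphi}{1+U},\qquad f(y\mid x)=1+\frac{t\eta_2\varphi(x)\psi(y)}{1+U}.$$

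For a small constant $a_0$, Assumptions 1–3 hold. A labeled observation has density $p+t\eta_2\varphi\psi$, and an unlabeled one has density $p+s\eta_1\varphi$. The density of $Q$ is

$$q_0+\eta_1\eta_2\frac{st}{1+U}\varphi^2\psi,\qquad q_0=p+s\eta_1\varphi+t\eta_2\varphi\psi.\tag{A.7}$$

For large $n$, $q_0$ is itself a probability density. All these densities give mass $h^d$ to each cube.

Fix an integer $M$ with $\varepsilon M-1>(1+\varepsilon)\zeta$. Let $U$ be uniform, and let $R(U)$ be the Legendre polynomial of degree $M+1$ evaluated at $2U$. Then $|R|\le1$, and $R$ is orthogonal to all polynomials of degree at most $M$. Rodrigues' formula and integration by parts show that

$$\kappa=\mathbb E\{R(U)/(1+U)\}\ne0,$$

because the $(M+1)$st derivative of $1/(1+U)$ has constant sign. Change the sign of $R$, if necessary, so that $\kappa>0$.

Under the priors $\mu_+$ and $\mu_-$, the cubes are independent, $U$ is uniform, and

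$$\mu_\pm(s,t\mid U)=\{1\pm stR(U)\}/4.$$

Put $V(x)=\int_{\mathcal C(x)\cap[0,1]}\psi$. By (A.7), the coverage averaged over $\mu_\pm$ is $T_{1,\pm}+\eta_1\eta_2T_{2,\pm}$. Here $T_{1,\pm}$ is the average coverage of a test pair with density $q_0$, and

$$T_{2,\pm}=\sum_B\mathbb E_\pm\Big[\frac{s_Bt_B}{1+U_B}\int_B\varphi^2V\Big].$$

Consider $T_{1,\pm}$ first. The cube labels of the $2n$ data points and the test point are independent and uniform, whatever the parameters. Suppose no cube contains more than $M$ of these points. Given the labels, the likelihood factor of each cube is then, for each $(s,t)$, a polynomial in $U$ of degree at most $M$. It has the same expectation under both priors. Consequently,

$$|T_{1,+}-T_{1,-}|\le h^{-d}\{(2n+1)h^d\}^{M+1}\le3^{M+1}n^{1-\varepsilon M}=o(\eta_1\eta_2).\tag{A.8}$$

Now consider $T_{2,\pm}$. The event that no data point falls in $B$ is independent of the parameters and has probability at least $1-2nh^d$. Given this event, the data are independent of $(U_B,s_B,t_B)$. The factor $s_Bt_B/(1+U_B)$ is bounded by $2$ and has mean $\pm\kappa$. Since $|\int_B\varphi^2V|\le h^d$, summing over cubes gives

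$$T_{2,\pm}=\pm\kappa\,\mathbb E_\pm\int\varphi^2V+O(nh^d).\tag{A.9}$$

For large $n$, the density of $Q$ is at least $1/4$ on $[0,1]^{d+1}$. Also, $I_Q\triangle I$ has length $O(\eta_2)$. If $\sup r_Q\le r_0:=\omega v/8$, then

$$\mathbb E_\pm\int\varphi^2V\ge\omega v-4r_0-o(1)=\omega v/2-o(1).$$

By (A.8) and (A.9), the two average coverages differ by at least $\{\kappa\omega v-o(1)\}\eta_1\eta_2$. Some law in the support of the priors therefore has coverage error at least half this amount. Since $\eta_1\eta_2\asymp n^{-(1+\varepsilon)\zeta}$, the proof is complete. $\square$

## REFERENCES

Areces, F., Cheng, C., Duchi, J. and Kuditipudi, R. (2024). Two fundamental limits for uncertainty quantification in predictive inference. *Proc. COLT*.

Barber, R. F., Candès, E. J., Ramdas, A. and Tibshirani, R. J. (2021). The limits of distribution-free conditional predictive inference. *Inf. Inference* **10**.

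Beran, R. (1990). Calibrating prediction regions. *J. Amer. Statist. Assoc.* **85**.

Bickel, P. J. and Yahav, J. A. (1988). Richardson extrapolation and the bootstrap. *J. Amer. Statist. Assoc.* **83**.

Brown, L. D. and Low, M. G. (1996). A constrained risk inequality with applications to nonparametric functional estimation. *Ann. Statist.* **24**.

Chatterjee, S., Lahiri, P. and Li, H. (2008). Parametric bootstrap approximation to the distribution of EBLUP and related prediction intervals in linear mixed models. *Ann. Statist.* **36**.

Chaudhuri, P. (1991). Nonparametric estimates of regression quantiles and their local Bahadur representation. *Ann. Statist.* **19**.

Chernozhukov, V., Wüthrich, K. and Zhu, Y. (2021). Distributional conformal prediction. *Proc. Natl. Acad. Sci. USA* **118**.

Cox, D. R. (1975). Prediction intervals and empirical Bayes confidence intervals. In *Perspectives in Probability and Statistics*. Academic Press.

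Derumigny, A. and Schmidt-Hieber, J. (2023). On lower bounds for the bias-variance trade-off. *Ann. Statist.* **51**.

Gibbs, I., Cherian, J. J. and Candès, E. J. (2025). Conformal prediction with conditional guarantees. *J. R. Stat. Soc. Ser. B* **87**.

Guan, L. (2023). Localized conformal prediction: a generalized inference framework for conformal prediction. *Biometrika* **110**.

Hore, R. and Barber, R. F. (2025). Conformal prediction with local weights: randomization enables robust guarantees. *J. R. Stat. Soc. Ser. B* **87**.

Lei, J. and Wasserman, L. (2014). Distribution-free prediction bands for non-parametric regression. *J. R. Stat. Soc. Ser. B* **76**.

Lei, L. and Candès, E. J. (2021). Conformal inference of counterfactuals and individual treatment effects. *J. R. Stat. Soc. Ser. B* **83**.

Massart, P. (1990). The tight constant in the Dvoretzky–Kiefer–Wolfowitz inequality. *Ann. Probab.* **18**.

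Newey, W. K. and Robins, J. M. (2018). Cross-fitting and fast remainder rates for semiparametric estimation. arXiv:1801.09138.

Qiu, H., Dobriban, E. and Tchetgen Tchetgen, E. (2023). Prediction sets adaptive to unknown covariate shift. *J. R. Stat. Soc. Ser. B* **85**.

Rhee, C.-H. and Glynn, P. W. (2015). Unbiased estimation with square root convergence for SDE models. *Oper. Res.* **63**.

Robins, J., Li, L., Tchetgen, E. and van der Vaart, A. (2008). Higher order influence functions and minimax estimation of nonlinear functionals. *IMS Collections* **2**.

Robins, J., Tchetgen Tchetgen, E., Li, L. and van der Vaart, A. (2009). Semiparametric minimax rates. *Electron. J. Stat.* **3**.

Romano, Y., Patterson, E. and Candès, E. J. (2019). Conformalized quantile regression. *Adv. Neural Inf. Process. Syst.* **32**.

Sesia, M., Wang, Y. X. R. and Tong, X. (2025). Adaptive conformal classification with noisy labels. *J. R. Stat. Soc. Ser. B* **87**.

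Tibshirani, R. J., Barber, R. F., Candès, E. J. and Ramdas, A. (2019). Conformal prediction under covariate shift. *Adv. Neural Inf. Process. Syst.* **32**.

Vovk, V. (2012). Conditional validity of inductive conformal predictors. *Proc. ACML*.

Vovk, V., Gammerman, A. and Shafer, G. (2005). *Algorithmic Learning in a Random World*. Springer.

Yang, Y., Kuchibhotla, A. K. and Tchetgen Tchetgen, E. (2024). Doubly robust calibration of prediction sets under covariate shift. *J. R. Stat. Soc. Ser. B* **86**.

Zeng, Z., Balakrishnan, S., Han, Y. and Kennedy, E. H. (2024). Causal inference with high-dimensional discrete covariates. arXiv:2405.00118.
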